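\documentclass[reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dir}{\mathsf D}
\newcommand{\kt}{\mathfrak t}
\newcommand{\kh}{\mathfrak h}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title[Large deviations for the SSEP with arbitrary contacts]{Large deviations for the SSEP\\ with arbitrary contacts: a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

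\begin{document}

\begin{abstract}
We consider the symmetric simple exclusion process in a cube of $\bb Z^d$, $d\ge1$, in which every site may be coupled to a reservoir, at a rate depending in an arbitrary way on the site and on the size of the system. We assume only that the reservoirs do not renew a positive fraction of the system instantaneously. We prove that, along subsequences, the empirical density satisfies full dynamical and stationary large deviations principles, and we identify the rate function. It is determined by a Dirichlet set, a Robin measure and a field of probability laws on $[0,1]$, the transmission laws, which enter through a formula of Levitov--Lesovik type. The slow boundary in all its regimes is the case of trivial transmission laws. The hydrodynamic equation does not see these laws, but the rate function determines them. In particular, a slow boundary and a diluted boundary can have the same hydrodynamic limit and different large deviations.
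\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetric simple exclusion process (SSEP) in contact with reservoirs is the basic example of a system kept out of equilibrium. Particles jump between neighbouring sites, no site holds more than one of them, and at certain sites, which we call \emph{contacts}, they are created and removed. A central question is how this microscopic coupling shows up in the macroscopic laws, and in particular in the probabilities of rare density profiles.

The answer is known for homogeneous couplings. Building on \cite{KOV}, the dynamical large deviations for contacts of rate one covering the boundary were obtained in \cite{BDGJL,FLM}, and the stationary ones in \cite{BG,F}. If the rate is $n^{-\theta}$, where $n$ is the size of the system, the hydrodynamic boundary condition is of Dirichlet, Robin or Neumann type according as $\theta<1$, $\theta=1$ or $\theta>1$ \cite{BMNS}. In dimension one, Franco, Gon\c calves and Neumann \cite{FGN} proved the large deviations principle for $\theta\ne1$, and their work is our starting point. The case $\theta=1$ is treated in \cite{FGLN,BEL,DHS}, and longer time scales for $\theta>1$ in \cite{LV}. In all these results the contacts either fix the density, or are invisible, or exchange particles with Poisson statistics.

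Much less is known for contacts that are sparse, patchy or fractal. For the heat equation there is a complete theory: small holes produce a ``strange term'' \cite{CM}, and any sequence of obstacles has a subsequence whose limit is described by a capacitary measure \cite{DM,DG}. For the particle system, contacts much larger than the lattice spacing have been studied by macroscopic fluctuation theory \cite{ABDS,AM}. Bodineau and Derrida \cite{BD} recently stressed that, for point contacts in dimension $d\geq3$, the fluctuations are created at the lattice scale, where that theory does not apply. We know of no large deviations principle for the density in such a situation.

In this paper we treat all couplings at once, in every dimension. We show that the contacts always contribute to the Hamiltonian of the large deviations a term
\begin{equation}\label{intro}
\int\mu(du)\int_0^1\frac{\log(1+\tau\omega)}{\tau}\,\kt(u,d\tau)\,,\qquad
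\omega=\alpha(1-\rho)(e^H-1)+(1-\alpha)\rho(e^{-H}-1)\,,
\end{equation}
together with the constraint $\rho=\alpha$ on a set $\Dir$. Here $\alpha$ is the reservoir density, and $(\Dir,\mu)$ is the data of the hydrodynamic equation. The new object is the probability kernel $\kt$. The Poisson case is $\kt=\delta_0$. We prove that the rate function determines $\kt$, and that $\kt\neq\delta_0$ for sparse contacts of rate one. We do not determine which kernels can occur.

The expression $\log(1+\tau\omega)$ is that of Levitov and Lesovik \cite{LL} for a quantum channel of transmission $\tau$. The role of the variable $\omega$ in the SSEP was found by Derrida, Dou\c cot and Roche \cite{DDR}.

Let us describe the proof. Near a strong microscopic contact there is no local equilibrium, so the usual replacement lemmas are not available, and we do not know the optimal change of rates. We use instead the theorem of Borcea, Br\"and\'en and Liggett \cite{BBL} that stirring preserves stable polynomials. Liggett \cite{L} used it to write particle counts as sums of independent Bernoulli variables, and $\kt$ is a local version of that decomposition. Stability also makes the logarithmic derivatives of the generating polynomial Pick functions. From this we derive Harnack and locality estimates that are uniform in the contact rates. They yield a large deviations principle with an abstract rate function, and the expansion of its pressure for short times. We then identify the rate function by showing that the optimal trajectories solve Hamilton's equations. No perturbed process and no density argument are needed.

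Section~\ref{s2} contains the statements and Section~\ref{s3} the consequences of stability. In Section~\ref{s4} we construct and expand the pressure. The upper and lower bounds are proved in Sections~\ref{s5} and~\ref{s6}. Section~\ref{s7} deals with the stationary state, the uniqueness of $\kt$ and the examples.

\section{Statement of results}\label{s2}

\subsection{The model}
Let $\Omega=[0,1]^d$ and $\Sigma_n=\{1,\dots,n\}^d$. Fix $\alpha\in C^1(\Omega)$ with values in $(0,1)$ and put $\alpha_x=\alpha(x/n)$. Let $\kappa_n:\Sigma_n\to[0,\infty)$ be \emph{any} sequence of functions. We consider the process $\eta_t$ on $\{0,1\}^{\Sigma_n}$ with generator $n^2\mc L_n$, where
\[
\mc L_nF(\eta)=\sum_{\{x,y\}}\big[F(\eta^{x,y})-F(\eta)\big]
+\sum_x\kappa_n(x)\big[\alpha_x(1-\eta(x))+(1-\alpha_x)\eta(x)\big]\big[F(\eta^x)-F(\eta)\big].
\]
The first sum runs over nearest-neighbour edges. The configuration $\eta^{x,y}$ is obtained by exchanging two occupation variables, and $\eta^x$ by flipping one. Equivalently, each edge is stirred at rate $n^2$, and the site $x$ is \emph{refreshed} at rate $n^2\kappa_n(x)$ with a new Bernoulli$(\alpha_x)$ variable.

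\subsection{Empirical measure}
We identify a function on $\Sigma_n$ with a step function on $\Omega$, and we restrict a function on $\Omega$ to $\Sigma_n$ by taking cell averages. Thus $\eta_t$ is its own empirical density. It belongs to
\[
\mc M=\{\sigma\in L^\infty(\Omega):0\le\sigma\le1\},
\]
which is compact and metrizable for the weak topology.

\subsection{Notations}
\begin{itemize}
\item $\la\cdot,\cdot\ra$ is the inner product of $L^2(\Omega)$, $\chi(\rho)=\rho(1-\rho)$ and $\logit\rho=\log\frac{\rho}{1-\rho}$. The product measure with profile $a$ is $\nu_a$.
\item $\mc D(v)=\int|\nabla v|^2$, and
\[
\mc D_n(v)=n^{2-d}\sum_{\{x,y\}}(v_x-v_y)^2,\qquad \mc E_n(v)=\mc D_n(v)+n^{2-d}\sum_x\kappa_n(x)v_x^2 .
\]
The corresponding semigroups are $P_t$, $P^n_t$ and $Q^n_t=e^{tA_n}$. They describe reflected Brownian motion, the random walk, and the walk killed at rate $n^2\kappa_n$.
\item Capacity refers to $H^1=H^1((0,1)^d)$ on the closed cube. Functions in $H^1$ are always taken quasi-continuous, and q.e.\ means outside a set of zero capacity \cite{FOT}.
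\item Constants $C$ may depend on $d$, on $\alpha$ and on the stated uniform bounds on the data. They never depend on $n$ or $\kappa_n$.
\end{itemize}

\subsection{Hydrodynamic limit}
Our only assumption, in force throughout, is
\begin{equation}\label{A}
\lim_{t\downarrow0}\varlimsup_{n\to\infty}\la1,1-Q^n_t1\ra=0 .
\end{equation}
It says that no positive fraction of the system is refreshed instantaneously. It holds, whatever the rates, if the contacts $x/n$ lie within distance $o(1)$ of a closed set of zero Lebesgue measure. It also holds if $n^{2-d}\sum_x\kappa_n(x)$ is bounded.

The following lattice version of the compactness theorem of \cite{DM,DG} is proved in Appendix~\ref{app}.

\begin{proposition}\label{one}
Every subsequence has a further subsequence with the following property. There are a Lebesgue-null Borel set $\Dir\subset\Omega$ and a $\sigma$-finite measure $\mu$ on $\Omega\setminus\Dir$, vanishing on sets of zero capacity, such that $Q^n_t$ converges strongly in $L^2$ to the semigroup $Q_t$ of the form
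\[
\mc E(v)=\mc D(v)+\int v^2d\mu\,,\qquad \mc F=\{v\in H^1\cap L^2(\mu):v=0\text{ q.e.\ on }\Dir\}.
\]
\end{proposition}

We write $\|v\|_{\mc F}^2=\mc E(v)+\la v,v\ra$. The hydrodynamic equation is
\begin{equation}\label{hydro}
\p_t\rho=\Delta\rho+(\alpha-\rho)\mu\,,\qquad\rho=\alpha\text{ on }\Dir .
\end{equation}
This means that $\rho_t-\alpha\in\mc F$ and $\frac d{dt}\la\rho_t,v\ra=-\mc D(\rho_t,v)+\int(\alpha-\rho_t)v\,d\mu$ for $v\in\mc F$. A part of $\mu$ carried by $\p\Omega$ is a Robin condition.

\subsection{Large Deviations Principle}
A \emph{transmission kernel} is a measurable family $\kt(u,d\tau)$ of probability measures on $[0,1]$. For $\rho\in[0,1]$ and $p\in\bb R$ let
\begin{gather*}
\omega(u,\rho,p)=\alpha(u)(1-\rho)(e^p-1)+(1-\alpha(u))\rho(e^{-p}-1)\,,\\
\kh(u,\rho,p)=\int_0^1\frac{\log(1+\tau\omega(u,\rho,p))}{\tau}\,\kt(u,d\tau)\,,
\end{gather*}
the integrand being $\omega$ at $\tau=0$. The function $\kh$ is concave in $\rho$ and convex in $p$. For bounded $p$,
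\begin{equation}\label{hb}
|\p_p\kh|\le C(|\rho-\alpha|+|p|)\,,\qquad|\p_\rho\kh|\le C|p|\,,\qquad\kh(u,\rho,0)=0 .
\end{equation}
For $\rho\in\mc M$ with $\rho-\alpha\in\mc F$, and for bounded $H\in\mc F$, define
\[
\mc H(\rho,H)=\int\big\{-\nabla\rho\cdot\nabla H+\chi(\rho)|\nabla H|^2\big\}du+\int\kh(u,\rho,H)\,d\mu .
\]

\begin{definition}
If $\rho\in C([0,T],\mc M)$ and $\rho-\alpha\in L^2(0,T;\mc F)$, let $I_{[0,T]}(\rho)=\sup_HJ_H(\rho)$, where
\[
J_H(\rho)=\la\rho_T,H_T\ra-\la\rho_0,H_0\ra-\int_0^T\big\{\la\rho_s,\p_sH_s\ra+\mc H(\rho_s,H_s)\big\}ds
\]
and the supremum runs over uniformly bounded $H\in C^1([0,T];\mc F)$. For all other paths let $I_{[0,T]}(\rho)=\infty$. Set $I_T(\rho|\gamma)=I_{[0,T]}(\rho)$ if $\rho_0=\gamma$, and $I_T(\rho|\gamma)=\infty$ otherwise.
\end{definition}

\begin{theorem}\label{main}
Every subsequence as in Proposition~\ref{one} has a further subsequence for which there is a transmission kernel $\kt$ with the following property. For every $T>0$, every $\gamma\in\mc M$ and all configurations $\eta^n\to\gamma$, the function $I_T(\cdot|\gamma)$ is convex, has compact level sets in $D([0,T],\mc M)$, and:
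\begin{enumerate}[a)]
\item {\bf(Upper bound)} for every closed set $\mc C$,
\[
\varlimsup_n n^{-d}\log\bb P_{\eta^n}[\eta_\cdot\in\mc C]\le-\inf_{\mc C}I_T(\cdot|\gamma)\,;
\]
\item {\bf(Lower bound)} for every open set $\mc O$,
\[
\varliminf_n n^{-d}\log\bb P_{\eta^n}[\eta_\cdot\in\mc O]\ge-\inf_{\mc O}I_T(\cdot|\gamma)\,.
\]
\end{enumerate}
\end{theorem}

The next two theorems refer to such a subsequence.

\begin{theorem}\label{stat}
Suppose that $\mu\ne0$ or that $\Dir$ has positive capacity, and let $\bar\rho$ be the stationary solution of \eqref{hydro}. The stationary measures satisfy a large deviations principle on $\mc M$ with speed $n^d$. The rate function is convex and is the lower semicontinuous envelope of
\[
V(\sigma)=\inf\{I_T(\rho|\bar\rho):T>0,\ \rho_T=\sigma\}.
\]
\end{theorem}

\begin{theorem}\label{kernel}
\begin{enumerate}[a)]
\item Given $\alpha$, $\Dir$ and $\mu$, the rate functions of Theorem~\ref{main} determine $\kt$ $\mu$-almost everywhere.
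\item Suppose that $n^{2-d}\sum_x\kappa_n(x)\to M<\infty$, and let $\bar\tau=\iint\tau\,\kt(u,d\tau)\mu(du)$. Then $\Dir$ has zero capacity and $\bar\tau\le2(M-\mu(\Omega))$. If moreover $M>0$ and all non-zero rates are at least one, then
\[
\bar\tau\ge\frac{\mu(\Omega)^2}{(2d+1)M}\,.
\]
\end{enumerate}
\end{theorem}

Let $\varsigma$ be the surface measure on the two faces $\{u_1=0\}$ and $\{u_1=1\}$.

\begin{corollary}\label{ex}
\begin{enumerate}[a)]
\item {\bf(Slow boundary)} Let $\kappa_n=cn^{-\theta}$, with $c>0$, on the faces $\{x_1=1\}$ and $\{x_1=n\}$, and $\kappa_n=0$ elsewhere. Then Theorem~\ref{main} holds along the whole sequence. For $\theta<1$, $\Dir$ is the union of the two faces and $\mu=0$. For $\theta>1$, $\Dir=\emptyset$ and $\mu=0$. For $\theta=1$, $\Dir=\emptyset$, $\mu=c\varsigma$ and $\kt=\delta_0$.
\item {\bf(Diluted boundary)} Let $d\ge3$ and $n=\ell^{d-1}$ with $\ell$ odd. Tile the two faces by $(d-1)$-dimensional cubes of side $\ell$. Let $\kappa_n=1$ at their centres and $\kappa_n=0$ elsewhere. Along a subsequence, $\Dir=\emptyset$, $\mu=c\varsigma$ for some $c>0$, and $\kt\ne\delta_0$.
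\end{enumerate}
Hence the diluted boundary has the hydrodynamic equation of a critical slow boundary, but not its rate function.
\end{corollary}

\section{Estimates from stability}\label{s3}

In this section $n$ and $t$ are fixed. Follow the stirring backwards from $(x,t)$ until a refreshment or time zero is met. This defines the \emph{source} $S_x$, which is either an initial site or a reservoir site. Its position is that of a random walk stopped when it is killed. Put $c(S)=a_y$ if $S$ is the initial site $y$, and $c(S)=b_y$ if $S$ is the reservoir at $y$. Define the polynomial
\[
Z_t(a,b,\zeta)=\bb E\prod_{x\in\Sigma_n}\big(1+\zeta_x\,c(S_x)\big)\,,\qquad z=1+\zeta .
\]
For $a,b$ with values in $[0,1]$, this is the expectation of $\prod_xz_x^{\eta_t(x)}$ when the initial law is $\nu_a$ and the reservoir densities are $b$.

By a \emph{closed system} we mean a polynomial $\bb E\prod_{x\in\mc V}(1+\zeta_xc_{\pi(x)})$. Here $\mc V$ is finite and $\pi$ is a product of given transpositions, each performed independently with a given probability. The polynomial $Z_t$ is a limit of closed systems. Indeed, one discretizes time and realizes each possible refreshment of $y$ as an exchange with a new auxiliary site, at which $c=b_y$ and $\zeta=0$.

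\subsection{Zeros and Harnack inequality}

\begin{lemma}\label{zero}
We have $Z_t(a,b,\zeta)\ne0$ if one of the following holds at all sites:
\begin{enumerate}[(i)]
\item $\operatorname{Im}\zeta>0$, $\operatorname{Im}a\le0$ and $\operatorname{Im}b\le0$;
\item $\operatorname{Re}z>0$, $|a-\frac12|\le\frac12$ and $|b-\frac12|\le\frac12$.
\end{enumerate}
The same is true for closed systems.
\end{lemma}

\begin{proof}
We use \cite[Theorem 4.20]{BBL} in the form \cite[Proposition 1.3]{BB}: if a multi-affine complex polynomial has no zero when all its variables lie in a given open half-plane, then neither has any convex combination of it and its image under a transposition of two variables. In both cases $\prod_x(1+\zeta_xc_x)$ has no zero for $\zeta$ in the half-plane considered. This proves the claim for closed systems. By Hurwitz's theorem we may set the auxiliary variables to zero and pass to the limit, since all the polynomials equal one at $\zeta=0$.
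\end{proof}

We regard $\xi=(a,b,\zeta)$ as a point with coordinates $(-a_y,-b_y,\zeta_x)$, and $\p_j$ is the derivative in the $j$-th of these coordinates. For a set $B$ of coordinates, $\p_B=\sum_{j\in B}\p_j$. Let $\mc R_\eps$ be the real box on which $a,b\in[\eps,1-\eps]$ and $z\in[\eps,1/\eps]$. Put
\[
\mathsf c(A,B;\xi)=-\p_A\p_B\log Z_t(\xi).
\]

\begin{lemma}\label{harnack}
Let $F$ be a combination of the functions $-\p_j\log Z_t$ with non-negative coefficients. Then $F$ is non-decreasing in each coordinate. If $\xi,\xi'\in\mc R_\eps$ differ only in the coordinates of $B$, then
\[
\p_BF(\xi')\le C\,\p_BF(\xi)\,,\qquad|F(\xi')-F(\xi)|\le C\,\|\xi'-\xi\|_\infty\,\p_BF(\xi)\,,
\]
where $C$ depends only on $\eps$. If they differ only in $A\cup B$, then $\mathsf c(A,B;\xi')\le C\,\mathsf c(A,B;\xi)$. The same is true for closed systems.
\end{lemma}

\begin{proof}
By Lemma~\ref{zero}(i), $Z_t$ has no zero when all coordinates are in the upper half-plane. Factorizing it in one variable shows that $\operatorname{Im}F\ge0$ there. By Hurwitz's theorem, $\varphi(s)=F(\xi+s1_B)$ is therefore analytic with non-negative imaginary part for $\operatorname{Im}s>0$. It is real and analytic on $(-\eps,\eps)$. Its Nevanlinna representation gives $\varphi'(s)=c+\int(r-s)^{-2}\lambda(dr)$, with $c\geq 0$ and a positive measure $\lambda$ carried by $\{|r|\ge\eps\}$. Thus $\varphi'\ge0$, and $\varphi'$ varies by a factor at most $9$ on $[-\eps/2,\eps/2]$.

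If $\|\xi'-\xi\|_\infty\le\eps/4$, monotonicity gives
\[
F(\xi'+\tfrac\eps41_B)-F(\xi'-\tfrac\eps41_B)\le F(\xi+\tfrac\eps21_B)-F(\xi-\tfrac\eps21_B).
\]
This yields the first inequality for nearby points, and a bounded number of such steps yields it in general. The second follows by integration along a segment. For the last one, change first the coordinates in $B$, and then those in $A$, using the symmetry of $\mathsf c$.
\end{proof}

\subsection{One-site bounds}
The polynomial $Z_t$ is affine in each $z_x$ and in each $a_y$. Let $\tilde r_x$ be the ratio of the coefficients of $z_x^1$ and $z_x^0$, and let $\tilde z_y=Z_t|_{a_y=1}/Z_t|_{a_y=0}$. With $\tilde a=\tilde r/(1+\tilde r)$ and $\tilde\zeta=\tilde z-1$,
\begin{equation}\label{der}
\p_{\zeta_x}\log Z_t=\frac{\tilde a_x}{1+\tilde a_x\zeta_x}\,,\qquad
\p_{a_y}\log Z_t=\frac{\tilde\zeta_y}{1+a_y\tilde\zeta_y}\,.
\end{equation}

\begin{lemma}\label{sand}
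Let $a,b\in(0,1)$, $z>0$ and $r=c/(1-c)$. Then
\begin{equation}\label{sw}
\tilde r_x^{\pm1}\le\bb E\,r(S_x)^{\pm1}\,,\qquad\tilde z_y^{\pm1}\le1+Q^n_t(z^{\pm1}-1)(y)\,.
\end{equation}
The second bound extends to $a\in[0,1]$. Moreover, on $\mc R_\eps$ the covariance matrix of $\eta_t$, under the law tilted by $\prod_x z_x^{\eta_t(x)}$, is at least $C^{-1}$ times the identity.
\end{lemma}

\begin{proof}
It suffices to treat closed systems. Up to the factor $\prod_y(1+r_y)$, such a system is $\bb E\prod_x(1+r_{\pi(x)}z_x)$. By Lemma~\ref{harnack}, $\tilde r_x$ is non-increasing in the other variables $z_{x'}$. As they all tend to $0$ it tends to $\bb E\,r_{\pi(x)}$, and as they all tend to $\infty$ it tends to $(\bb E\,r_{\pi(x)}^{-1})^{-1}$. This is the first bound. The second follows by exchanging the roles of $r$ and $z$, since $z=1$ at auxiliary sites.

By Lemma~\ref{harnack}, the off-diagonal tilted covariances are non-positive. By conservation of mass, the sum of the row $x$ is
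\[
\Cov\Big(\eta_t(x),\sum_y\eta_0(y)\Big)=z_x\sum_y\chi(c_y)\,\p_{c_y}\p_{\zeta_x}\log Z .
\]
By Lemma~\ref{harnack} this is comparable to its value at constant $c$, where $\p_{\zeta_x}\log Z=c/(1+c\zeta_x)$. It is therefore bounded below, and the matrix is uniformly diagonally dominant.
\end{proof}

\subsection{Transmission measures and locality}
Let $K_y$ be the number of sites whose source is the reservoir at $y$, and let $K=\sum_yK_y$. By symmetry of $Q^n_s$,
\begin{equation}\label{EK}
\bb EK_y=n^2\kappa_n(y)\int_0^tQ^n_s1(y)\,ds .
\end{equation}

\begin{lemma}\label{trans}
There is a positive measure $m_y$ on $[0,1]$, of mass $\bb EK_y$, such that
\[
\frac{\bb E[K_y(1+\omega)^{K-1}]}{\bb E[(1+\omega)^K]}=\int\frac{m_y(d\tau)}{1+\tau\omega}\,,\qquad\omega>-1 .
\]
\end{lemma}

\begin{proof}
The left side is $\p_{b_y}\log Z_t$ at $a\equiv0$, $b\equiv\omega$, $\zeta\equiv1$. It is a real rational function which vanishes at infinity and has no pole in $(-1,\infty)$. As in Lemma~\ref{harnack}, it is analytic with non-negative imaginary part for $\operatorname{Im}\omega<0$. Hence it is a positive combination of functions $(\omega+1/\tau)^{-1}$ with $0<\tau\le1$.
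\end{proof}

For $\xi\in\mc R_\eps$ write $\xi(x)=(a_x,b_x,\zeta_x)$, $g=\zeta/(1+a\zeta)$ and $\omega=(b-a)g$. If $\xi$ is constant in space, Lemma~\ref{trans} gives
\begin{equation}\label{const}
\p_{b_y}\log Z_t(\xi)=\int\frac{g_y}{1+\tau\omega_y}\,m_y(d\tau).
\end{equation}
The next lemma takes the place of the replacement lemmas. It says that \eqref{const} remains true on average for non-constant data.

\begin{lemma}\label{local}
Let $\xi\in\mc R_\eps$, $|\psi|\le1$ and $1/\vartheta\in\bb N$. Then
\begin{multline*}
\Big|\sum_y\psi_y\Big\{\p_{b_y}\log Z_t(\xi)-\int\frac{g_y\,m_y(d\tau)}{1+\tau\omega_y}\Big\}\Big|\\
\le C\vartheta\sum_y|\psi_y|\,\bb EK_y+C_\vartheta\sum_x\bb P\big[\,|\xi(S_x)-\xi(x)|\ge\vartheta^2\big].
\end{multline*}
\end{lemma}

\begin{proof}
Divide the range of $\xi(\cdot)$ into $O(\vartheta^{-3})$ cells of diameter at most $\vartheta$. By linearity we may assume that $\psi\ge0$ and that $\xi(y)$ lies in one cell $U$ whenever $\psi_y>0$. Let $F=\sum_y\psi_y\p_{b_y}\log Z_t$ and $N=\sum_y\psi_y\bb EK_y$. Lemma~\ref{harnack} applies to $F$.

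Consider the base point $\xi^0\equiv(\frac12,\frac12,0)$. For distinct coordinates $i$ and $j$, $\mathsf c(i,j;\xi^0)$ vanishes unless one of them is some $\zeta_x$ and the other belongs to a source $S$. In that case it equals $\bb P[S_x=S]$. Since $Z_t=1$ at $\zeta=0$, we get $\sum_j\p_jF(\xi^0)=N$. By Lemma~\ref{harnack},
\begin{equation}\label{tot}
\sum_j\p_jF\le CN\quad\text{on }\mc R_\eps .
\end{equation}

Let $\xi'$ be constant with value in $U$, and let $D(x)=\operatorname{dist}(\xi(x),U)$. Let $\xi''$ equal $\xi$ where $D\le\vartheta$ and $\xi'$ elsewhere. By \eqref{tot}, $|F(\xi'')-F(\xi')|\le C\vartheta N$. Formula \eqref{const} computes $F(\xi')$, and its integrand is Lipschitz in the data. It remains to compare $F(\xi)$ and $F(\xi'')$.

The sets $\{(i-1)\vartheta^2<D\le i\vartheta^2\}$, $1\le i\le1/\vartheta$, are disjoint. By \eqref{tot}, the set $W$ of coordinates located in one of them satisfies
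\[
\p_WF(\xi)+\p_WF(\xi'')\le C\vartheta N.
\]
In both points, reset the coordinates of $W$ to their values in $\xi^0$. By Lemma~\ref{harnack} this changes $F$ by at most $C\vartheta N$.

Let $A$ and $B$ be the sets of coordinates located in $\{D\le(i-1)\vartheta^2\}$ and in $\{D>i\vartheta^2\}$. The two new points differ from each other only in $B$, and from $\xi^0$ only in $A\cup B$. The support of $\psi$ lies in $A$. By Lemma~\ref{harnack}, the values of $F$ at these points differ by at most $C\,\mathsf c(A,B;\xi^0)$. This is at most $C\sum_x\bb P[|\xi(S_x)-\xi(x)|\ge\vartheta^2]$.
\end{proof}

\section{The pressure}\label{s4}

From now on $n$ runs through a subsequence as in Proposition~\ref{one}. We refine it without changing notation.

\subsection{An abstract large deviations principle}
For bounded $h$ let
\[
W^n_t(\eta,h)=n^{-d}\log\bb E_\eta\exp\{n^d\la h,\eta_t\ra\}.
\]
The mean profile is $\bb E_\eta\eta_t=\alpha+Q^n_t(\eta-\alpha)+e^n_t$, where $\la h,e^n_t\ra=-\int_0^t\mc D_n(\alpha,Q^n_sh)ds$. Put $B=\la h,(1-Q^n_t)h\ra$. By the spectral theorem $\int_0^t\mc E_n(Q^n_sh)ds\le B$, so that
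\begin{equation}\label{e}
|\la h,e^n_t\ra|\le C\sqrt{tB}\,.
\end{equation}
The Doob martingale of $n^d\la h,\eta_t\ra$ has jumps of size at most $2\|h\|_\infty$. Its predictable quadratic variation is at most $n^d\int_0^t\mc E_n(Q^n_sh)ds$. Hence, with $C$ depending on a bound for $\|h\|_\infty$,
\begin{gather}
\big|W^n_t(\eta,h)-\la h,\alpha\ra-\la Q^n_th,\eta-\alpha\ra\big|\le C(\sqrt{tB}+B)\,,\label{M1}\\
\big|W^n_t(\eta,h)-\la h,\eta\ra\big|\le C(\|h-Q^n_th\|_1+t)\,.\label{M2}
\end{gather}
Note that $\|h-Q^n_th\|_1\le\|h-P^n_th\|_1+\|h\|_\infty\la1,1-Q^n_t1\ra$.

\begin{lemma}\label{cont}
If $\eta^n$ and $\hat\eta^n$ have the same limit in $\mc M$, then $W^n_t(\eta^n,h)-W^n_t(\hat\eta^n,h)\to0$.
\end{lemma}

\begin{proof}
We may assume $t>0$. Write $w_t=W^n_t(\cdot,h)$. By the stirring construction, one flip changes $w_t$ by at most $n^{-d}\|h\|_\infty$. Let $\bb Q$ be $\bb P_{\eta^n}$ tilted by $\exp\{n^d\la h,\eta_t\ra\}$, and let $\hat{\bb Q}=\bb P_{\hat\eta^n}$. Denote their marginals at time $s$ by $\lambda_s$ and $\hat\lambda_s$. By Jensen's inequality,
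\begin{equation}\label{jen}
w_t(\eta^n)\le\lambda_s(w_{t-s})\,,\qquad w_t(\hat\eta^n)\ge\hat\lambda_s(w_{t-s})\,.
\end{equation}

\emph{Choice of $s$.} Let $\mathfrak D(\lambda)=\sum_{\{x,y\}}\sum_\eta(\sqrt{\lambda(\eta^{x,y})}-\sqrt{\lambda(\eta)})^2$. Refreshments are reversible for $\nu_\alpha$, and an exchange changes $\log\nu_\alpha$ by $O(1/n)$. Hence, for a density $F$,
\[
\la\sqrt F,\mc L_n\sqrt F\ra_{\nu_\alpha}\le-\tfrac12\mathfrak D(F\nu_\alpha)+Cn^{d-2}.
\]
Both $\bb Q$ and $\hat{\bb Q}$ have entropy at most $Cn^d$ relative to $\bb P_{\nu_\alpha}$. The entropy inequality and the Feynman--Kac bound \cite[Appendix 1]{KL} give, for every potential $U_s(\eta)$,
\[
\int_0^t\lambda_s(U_s)ds\le C(1+t)n^d+\int_0^t\sup_\lambda\big\{\lambda(U_s)-\tfrac{n^2}2\mathfrak D(\lambda)\big\}ds .
\]
Since $\mathfrak D$ is convex, optimizing in $U$ gives $\int_0^tn^{2-d}\mathfrak D(\lambda_s)ds\le C(1+t)$. The same holds for $\hat\lambda_s$. Given $0<\delta_1<\delta_2<t$, there is therefore $s\in[\delta_1,\delta_2]$ with
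\begin{equation}\label{goods}
s\,n^{2-d}\big\{\mathfrak D(\lambda_s)+\mathfrak D(\hat\lambda_s)\big\}\le C_t/\log(\delta_2/\delta_1).
\end{equation}

\emph{Averaging in boxes.} Let $L\ge1$, with $L^2\delta_2<1$. Divide $\Sigma_n$ into boxes with sides between $\ell=\lceil nL\sqrt s\,\rceil$ and $2\ell$. Let $\Pi$ be the average over the permutations preserving each box, and let $\bar\eta=\Pi\eta$ be the profile of box averages. Let $\mc B$ be the generator which exchanges each pair of sites of a box at a rate equal to the inverse volume of the box.

Two $\mc B$-processes differing by a transposition inside a box can be coupled so that they keep this property until they coalesce, which happens at rate one. So for $w=w_{t-s}$ we have $w-\Pi w=-\mc B\Phi$, where such a transposition changes $\Phi$ by at most $Cn^{-d}$. Summation by parts, the Cauchy--Schwarz inequality and the decomposition of transpositions along lattice paths give
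\[
|\lambda(w-\Pi w)|\le C\,(\ell/n)\,\{n^{2-d}\mathfrak D(\lambda)\}^{1/2}.
\]
By \eqref{goods}, we may thus replace $w_{t-s}$ by $\Pi w_{t-s}$ in \eqref{jen}, with an error $C_tL/\sqrt{\log(\delta_2/\delta_1)}$. The function $\Pi w_{t-s}$ depends only on $\bar\eta$, and is Lipschitz in it for the $L^1$ norm.

\emph{Conclusion.} Apply \eqref{M2} at time $s$ to the functions equal to $\pm\beta$ on each box. Their number is bounded in $n$. By the entropy inequality, under either $\bb Q$ or $\hat{\bb Q}$ the mean of $\|\bar\eta_s-\bar\eta_0\|_1$ is at most
\[
C\beta^{-1}+C_\beta\big\{L^{-1}+\la1,1-Q^n_{\delta_2}1\ra+\delta_2\big\}+o_n(1).
\]
Also, the box averages of $\eta^n-\hat\eta^n$ tend to zero. Let successively $n\to\infty$, $\delta_1\to0$, $\delta_2\to0$, $L\to\infty$ and $\beta\to\infty$. We obtain $\varlimsup\{w_t(\eta^n)-w_t(\hat\eta^n)\}\le0$, and we conclude by symmetry.
\end{proof}

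The function $W^n_t$ is $1$-Lipschitz in $h$ for the $L^1$ norm. By \eqref{M2} and the Markov property it is asymptotically equicontinuous in $t$. By Lemma~\ref{cont} and a diagonal extraction, we may assume that
\[
W^n_t(\eta^n,h)\to W_t(\gamma,h)\quad\text{whenever }\eta^n\to\gamma,
\]
for all $t\geq 0$ and all bounded $h$. The limit is then continuous in $\gamma$. By Varadhan's lemma, the two-time pressure
\[
\Lambda_t(k,h)=\lim_nn^{-d}\log\sum_\eta e^{n^d\la k,\eta\ra}\,\bb E_\eta e^{n^d\la h,\eta_t\ra}
\]
exists for all bounded $k,h$. Define
\[
R_t(\gamma,\sigma)=\sup_h\{\la h,\sigma\ra-W_t(\gamma,h)\}\,,\qquad\mc S(\gamma)=\int\{\gamma\log\gamma+(1-\gamma)\log(1-\gamma)\}du .
\]
For a continuous path $\rho$, let $I^*_{[0,T]}(\rho)$ be the supremum of $\sum_iR_{t_{i+1}-t_i}(\rho_{t_i},\rho_{t_{i+1}})$ over the partitions of $[0,T]$. For other paths let $I^*_{[0,T]}=\infty$.

\begin{proposition}\label{abs}
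The bounds of Theorem~\ref{main} and the compactness of level sets hold with $I^*$ in place of $I$. The function $\Lambda_t$ is Gateaux differentiable, and
\begin{equation}\label{leg}
\mc S(\gamma)+R_t(\gamma,\sigma)=\sup_{k,h}\{\la k,\gamma\ra+\la h,\sigma\ra-\Lambda_t(k,h)\}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{zero}(ii), the approximations of $W_t$ and $\Lambda_t$ are analytic for $|\operatorname{Im}k|,|\operatorname{Im}h|<\pi/2$. Their real parts are locally bounded above. By Vitali's theorem the limits are analytic along lines. Being convex and Lipschitz in $L^1$, they are Gateaux differentiable.

The abstract G\"artner--Ellis theorem \cite[Corollary 4.6.14]{DZ} now shows that $\eta_t$ satisfies a large deviations principle with rate $R_t(\gamma,\cdot)$ whenever $\eta_0\to\gamma$. The conditional pressures converge uniformly and have continuous limits. So these principles can be composed by the Markov property, and the rates add \cite[Proposition 3.25]{FK}. This gives the finite-dimensional principles.

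If $\eta_0$ is uniformly distributed, composition gives the rate $\log2+\mc S+R_t$ for $(\eta_0,\eta_t)$. The G\"artner--Ellis theorem gives $\log 2$ plus the right side of \eqref{leg}. Rate functions are unique, so \eqref{leg} follows.

Finally, apply \eqref{M2} to large multiples of $\pm h$, and use the strong Markov property at the first time a deviation occurs. For every $\eps>0$ we get
\[
\lim_{\delta\downarrow0}\varlimsup_nn^{-d}\log\sup_\eta\bb P_\eta\Big[\sup_{s\le\delta}|\la h,\eta_s-\eta\ra|>\eps\Big]=-\infty .
\]
This is $C$-exponential tightness. Together with the finite-dimensional principles it implies the principle on path space, with the supremum of the finite-dimensional rates \cite[Theorem 4.30]{FK}.
\end{proof}

It remains to define $\kt$ and to prove that $I^*=I$. The convexity of $I$ is clear, since $\mc H$ is concave in $\rho$.

\subsection{The transmission kernel}
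For $\delta=2^{-j}$, take the measures of Lemma~\ref{trans} at time $\delta$ and set
\[
m^n_\delta(du,d\tau)=\delta^{-1}n^{-d}\sum_y\delta_{y/n}(du)\,m_y(d\tau).
\]
The total mass is at most $1/\delta$, so we may assume that $m^n_\delta\to m_\delta$ weakly for every $j$. Let $\mu_\delta$ be the first marginal of $m_\delta$, and let $q_\delta=\delta^{-1}\int_0^\delta Q_s1\,ds$. By \eqref{EK} and Lemma~\ref{aux}, $\mu_\delta$ belongs to the dual of $H^1$ and equals $q_\delta\mu$ on $\Omega\setminus\Dir$. Moreover $q_\delta\uparrow1$ $\mu$-a.e.

By compactness of Young measures, there are a sequence of values $\delta\to0$ and a transmission kernel $\kt$ such that
\begin{equation}\label{young}
\int_{(\Omega\setminus\Dir)\times[0,1]}\Psi\,dm_\delta\longrightarrow\iint\Psi(u,\tau)\,\kt(u,d\tau)\mu(du)
\end{equation}
for every measurable $\Psi$ which is continuous in $\tau$ and satisfies $\sup_\tau|\Psi|\in L^1(\mu)$. In what follows, $\delta\to0$ along this sequence.

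\subsection{Expansion for short times}
Let $G_\delta=\Lambda_\delta-\Lambda_0$, where $\Lambda_0(k,h)=\int\log(1+e^{k+h})$. We use freely the variables
\begin{equation}\label{var}
\logit a=k,\qquad\zeta=e^h-1,\qquad\logit\rho=k+h,\qquad f=a-\alpha,\qquad g=\frac\zeta{1+a\zeta}.
\end{equation}
Thus $G_\delta(a,\zeta)=\lim_nn^{-d}\log(Z_\delta/Z_0)(a,\alpha,\zeta)$. It is defined for all $a\in\mc M$, and it is Lipschitz in $L^1$ when $h$ stays bounded. A direct computation gives $\omega(u,\rho,h)=-fg$ and
\begin{equation}\label{Ham}
\mc H(\rho,h)=-\mc D(a,g)-\int g^2|\nabla a|^2+\iint\frac{\log(1-\tau fg)}\tau\,\kt(u,d\tau)\mu(du).
\end{equation}

\begin{proposition}\label{short}
Consider data with $a\in\mc M$ and $f,\zeta\in\mc F$, and with $h$ uniformly bounded.
\begin{enumerate}[(i)]
\item $|G_\delta(a,\zeta)|\le C\delta\,(1+\|f\|_{\mc F}^2+\|\zeta\|_{\mc F}^2)$.
\item If $f_\delta\to f$ and $\zeta_\delta\to\zeta$ in $\mc F$, then $\delta^{-1}G_\delta(a_\delta,\zeta_\delta)\to\mc H(\rho,h)$.
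\item Suppose in addition that $k_\delta$ is uniformly bounded. Let $\phi_\delta\to\phi$ in $\mc F^2$, with uniform bounds. Then the derivative of $\delta^{-1}G_\delta$ in the variables $(k,h)$, at $(k_\delta,h_\delta)$ and in the direction $\phi_\delta$, converges to the corresponding derivative of $\mc H$. It is bounded by $C(1+\|f_\delta\|^2_{\mc F}+\|\zeta_\delta\|^2_{\mc F}+\|\phi_\delta\|^2_{\mc F})$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: continuity in the data.} For bounded $v\in\mc F$ let
\[
\Gamma_\delta v=\delta^{-1}\big\{P_\delta(v^2)-2vP_\delta v+v^2\big\}+\delta^{-1}v^2(1-Q_\delta1).
\]
The integrals of the two terms are at most $2\mc D(v)$ and $\mc E(v)$.

For a random variable with values in a compact subset of $(0,\infty)$, the arithmetic and harmonic means differ by at most a constant times the variance. So \eqref{der} and \eqref{sw} give
\[
\p_aG_\delta=\frac{Q_\delta\zeta-\zeta}{(1+a\zeta)^2}+O(\delta\,\Gamma_\delta\zeta)\,,\qquad
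\p_\zeta G_\delta=\frac{Q_\delta f-f+e_\delta}{(1+a\zeta)^2}+O(\delta+\delta\,\Gamma_\delta f).
\]
These relations hold site by site for finite $n$. The first is uniform in $a\in\mc M$. The second requires $a$ to be bounded away from $0$ and $1$. Use \eqref{e} and let $n\to\infty$. The derivative of $G_\delta$ in either variable, in a bounded direction $\psi\in\mc F$, is then at most
\begin{equation}\label{DG}
C\delta\Big\{(1+\|f\|_{\mc F}+\|\zeta\|_{\mc F})\big\|\psi(1+a\zeta)^{-2}\big\|_{\mc F}+\big\la|\psi|,1+\Gamma_\delta f+\Gamma_\delta\zeta\big\ra\Big\}
\end{equation}
in absolute value. This gives the bound in (iii). Integrating from $(\alpha,0)$ to $(\alpha,\zeta)$ and then to $(a,\zeta)$ gives (i).

We claim that \eqref{DG} is $o(\delta)$ if $\psi\to0$ in $\mc F$ with uniform bounds, while $f$ and $\zeta$ stay in a compact subset of $\mc F$. For the first term this follows from dominated convergence. The first part of $\Gamma_\delta v$ is uniformly integrable, as one sees by approximating $v$ in $H^1$ by a Lipschitz function. The second part contributes at most $C\mc E(\psi)^{1/2}\mc E(v)^{1/2}$, by the Cauchy--Schwarz inequality.

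Now replace $f_\delta$ by $(1-\vartheta)\operatorname{sgn}(f)(|f|-\vartheta)_+$, then $\zeta_\delta$ by $\zeta$, and let $\vartheta\to0$ at the end. By the claim, it suffices to prove (ii) for fixed data with $(a,\alpha,\zeta)\in\mc R_\eps$ and $f\in L^1(\mu)$.

For each $\delta$ choose smooth $a^\delta,\zeta^\delta$ with the same pointwise bounds, such that
\[
\|a^\delta-a\|_{H^1}+\|\zeta^\delta-\zeta\|_{H^1}+\int\big(|a^\delta-a|+|\zeta^\delta-\zeta|\big)d\mu_\delta\le\delta^2 .
\]
This is possible because $\mu_\delta$ is a positive element of the dual of $H^1$. Passing to these data changes $G_\delta$ by $O(\delta^2)$. We first take the reservoir densities equal to $a^\delta$, and then move them to $\alpha$. All error terms below refer to the limit $n\to\infty$ followed by $\delta\to0$.

\emph{Step 2: the bulk.} Let $b=a^\delta$, and let $a_s=a^\delta+v_s$ be the mean profile at time $s$ of the process started from $\nu_{a^\delta}$ with reservoir densities $b$. If $Z$ is affine in $a_x$ and in $a_y$, exchanging these variables changes it by
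\[
-(a_x-a_y)(\p_{a_x}-\p_{a_y})Z-(a_x-a_y)^2\p_{a_x}\p_{a_y}Z.
\]
Differentiate $s\mapsto\log Z_{\delta-s}(a_s,b,\zeta^\delta)$. The first-order terms cancel, and we obtain
\begin{equation}\label{duh}
\log Z_\delta(a^\delta,b,\zeta^\delta)=\sum_x\log\big(1+(a^\delta+v_\delta)\zeta^\delta\big)(x)-\int_0^\delta n^2\sum_{\{x,y\}}\big(a_s(x)-a_s(y)\big)^2\,Y_{xy}(s)\,ds .
\end{equation}
Here $Y_{xy}=\p_{a_x}\p_{a_y}Z_{\delta-s}/Z_{\delta-s}$, evaluated at $(a_s,b,\zeta^\delta)$.

We have $v_0=0$ and $\frac12\frac d{ds}\|v_s\|_2^2+\mc E_n(v_s)=-\mc D_n(a^\delta,v_s)$. In particular $\|v_s\|_2^2\le Cs$. Approximate $\nabla a$ in $L^2$ by a smooth compactly supported vector field. For every $\vartheta>0$ this gives $|\mc D_n(a^\delta,v)|\le\vartheta\mc D_n(v)^{1/2}+C_\vartheta\|v\|_2$ when $\delta$ is small and $n$ large. Hence
\[
\|v_\delta\|_2^2+\int_0^\delta\mc E_n(v_s)ds=o(\delta).
\]
Since $g\in\mc F$, we have $Q_sg\to g$ in $H^1$. After division by $n^d$, the first sum in \eqref{duh} therefore exceeds $n^{-d}\log Z_0$ by
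\[
\la g,v_\delta\ra+o(\delta)=-\int_0^\delta\mc D_n(a^\delta,Q^n_sg)\,ds+o(\delta)=-\delta\,\mc D(a,g)+o(\delta).
\]

Next apply the second bound in \eqref{sw} at $x$ with $a_y\in\{0,1\}$, and at $y$ with $a_x\in\{0,1\}$. It controls the ratios of the four values of $Z_{\delta-s}$ at $(a_x,a_y)\in\{0,1\}^2$. It shows that $Y_{xy}$ is bounded, and that
\[
|Y_{xy}-g(x)^2|\le C\sum_{x'\in\{x,y\}}\Big\{|a_s(x')-a(x)|+P^n_{\delta-s}|\zeta^\delta-\zeta(x)|(x')+1-Q^n_\delta1(x')\Big\}+o(1),
\]
where the last term is small on average over the edges. By \eqref{A}, the average of the right side tends to zero, uniformly in $s\le\delta$. The functions $|\nabla a^\delta|^2$ are uniformly integrable. So the integral in \eqref{duh}, divided by $n^d$, equals $\delta\int g^2|\nabla a|^2+o(\delta)$. We have found the first two terms of \eqref{Ham}.

\emph{Step 3: the contacts.} Let $f^\delta=a^\delta-\alpha$ and $\xi=(a^\delta,a^\delta-\lambda f^\delta,\zeta^\delta)$, for $0\le\lambda\le1$. By Lemma~\ref{local} with $\psi=-f^\delta$,
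\[
\frac d{d\lambda}\,n^{-d}\log Z_\delta(\xi)=\delta\int\frac{-f^\delta g^\delta}{1-\lambda\tau f^\delta g^\delta}\,dm^n_\delta ,
\]
up to an error at most
\[
C\vartheta\delta\int|f^\delta|\,dm^n_\delta+C_\vartheta\,\bb P\Big[\sup_{s\le\delta}|\xi(X_s)-\xi(X_0)|\ge\vartheta^2\Big].
\]
Here $X$ is the random walk without killing, started from the uniform law. As $n\to\infty$, the first integral has a limit which is at most $\int|f|d\mu+\delta^2$.

The probability is $o(\delta)$, uniformly in $\lambda$. Indeed, write $\xi$ as a Lipschitz function, with a constant independent of $\delta$, plus a function $v$ of small $H^1$ norm. The first part requires a macroscopic displacement, which has probability $o(\delta)$. For the second part, the forward--backward martingale decomposition and Doob's inequality give $\bb E\sup_{s\le\delta}|v(X_s)-v(X_0)|^2\le C\delta\,\mc D_n(v)$.

Integrate in $\lambda$ and let $n\to\infty$. Replace $f^\delta g^\delta$ by $fg$, which vanishes q.e.\ on $\Dir$, and apply \eqref{young}. Since $\vartheta$ is arbitrary, we get $\delta$ times the last term of \eqref{Ham}, up to $o(\delta)$. This proves (ii).

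\emph{Step 4: derivatives.} Put $\bar r=e^{-k}$. Then $Z_\delta/Z_0$ is the quotient of
\[
\bb E\Big[\prod_{x:\,S_x\text{ initial}}(\bar r_{S_x}+z_x)\prod_{x:\,S_x\text{ reservoir}}(1-\alpha_{S_x}+\alpha_{S_x}z_x)\prod_{y\text{ initial, not a source}}(\bar r_y+1)\Big]
\]
by $\prod_x(\bar r_x+z_x)$. Fix a constant $c$ with $0\le c<\min(1,\inf z)$, and a bounded $\psi\in\mc F$. Multiply both $\bar r+c$ and $z-c$ by $e^{\lambda\psi}$, for $\lambda$ near $0$. The numerator becomes a positive combination of exponentials in $\lambda$, and the denominator a single exponential. Thus $G_\delta$ is convex along this curve.

By (ii) and convexity, the derivative of $\delta^{-1}G_\delta$ at $\lambda=0$ converges to that of $\mc H$. This remains true when the data and $\psi$ depend on $\delta$ and converge in $\mc F$ with uniform bounds. In the variables $(k,h)$ the tangent vector is $\psi\,(-1-ce^k,\,1-ce^{-h})$. The choices $c=0$ and $c>0$ span all directions, with coefficients that are smooth functions of $(k,h)$. This proves (iii).
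\end{proof}

\section{Large deviations upper bound}\label{s5}

By Proposition~\ref{abs}, the upper bound follows from $I\le I^*$. Fix $\rho$ with $I^*_{[0,T]}(\rho)<\infty$. Averaging over the translates of a grid of mesh $\delta$ gives
\begin{equation}\label{grid}
\frac1\delta\int_0^{T-\delta}R_\delta(\rho_s,\rho_{s+\delta})\,ds\le I^*_{[0,T]}(\rho).
\end{equation}

\begin{lemma}[Energy estimate]\label{energy}
We have $\rho-\alpha\in L^2(0,T;\mc F)$.
\end{lemma}

\begin{proof}
Let $v=\rho_s-\alpha$, $v'=\rho_{s+\delta}-\alpha$ and $B=\la v',(1-Q_\delta)v'\ra$. Take $h=\lambda v'$, with $0<\lambda\le1$, in the definition of $R_\delta$. By \eqref{M1},
\[
R_\delta(\rho_s,\rho_{s+\delta})\ge\lambda\la v',v'-Q_\delta v\ra-C\lambda\sqrt{\delta B}-C\lambda^2B .
\]
Since $2\la v',Q_\delta v\ra\le\la v,Q_\delta v\ra+\la v',Q_\delta v'\ra$, a small fixed $\lambda$ gives
\[
B\le C\{R_\delta(\rho_s,\rho_{s+\delta})+\delta\}+\la v,Q_\delta v\ra-\la v',Q_\delta v'\ra .
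\]
Divide by $\delta$ and integrate in $s$. The last two terms telescope, so the result is bounded, by \eqref{grid}. As $\delta\downarrow0$, $\delta^{-1}\la v,(1-Q_\delta)v\ra$ increases to $\mc E(v)$, or to $\infty$ if $v\notin\mc F$. The claim follows by monotone convergence.
\end{proof}

\begin{proposition}
We have $I_{[0,T]}(\rho)\le I^*_{[0,T]}(\rho)$.
\end{proposition}

\begin{proof}
Let $H$ be a test function. Take $h=H_s$ and $k=\logit\rho_s-H_s$ in \eqref{leg}. With $a_s$ and $\zeta_s$ given by \eqref{var},
\[
R_\delta(\rho_s,\rho_{s+\delta})\ge\la H_s,\rho_{s+\delta}-\rho_s\ra-G_\delta(a_s,\zeta_s).
\]
If $\logit\rho_s$ is unbounded, this follows by truncating it and using the $L^1$ continuity of $G_\delta$. By Lemma~\ref{energy}, $a-\alpha\in L^2(0,T;\mc F)$. Insert the last bound in \eqref{grid}. By Proposition~\ref{short}(i) and (ii), dominated convergence, and the weak continuity of $\rho$, the resulting expression converges to $J_H(\rho)$.
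\end{proof}

\section{Large deviations lower bound}\label{s6}

We prove that $I^*\le I$. Fix $t>0$ and bounded $k,h$.

\subsection{Optimal trajectories}
By \eqref{leg}, the gradient $(\gamma,\sigma)=\nabla\Lambda_t(k,h)$ is the unique maximizer of
\[
\la k,\gamma\ra+\la h,\sigma\ra-\mc S(\gamma)-R_t(\gamma,\sigma).
\]
By convexity, it is the weak limit of the tilted one-site marginals. Put $h^-=\logit\gamma-k$ and $k^+=\logit\sigma-h$. Lemma~\ref{sand} gives
\begin{equation}\label{sw2}
e^{\pm h^-}-1\le Q_t(e^{\pm h}-1)\,,\qquad\|k^+\|_\infty\le\max(\|k\|_\infty,\|\logit\alpha\|_\infty).
\end{equation}
It also shows that $\Lambda_t(k,\cdot)$ is strictly convex.

We call a continuous path \emph{optimal for $(k,h)$ on $[0,t]$} if
\[
(\rho_0,\rho_t)=\nabla\Lambda_t(k,h)\quad\text{and}\quad I^*_{[0,t]}(\rho)=R_t(\rho_0,\rho_t).
\]

\begin{lemma}\label{fields}
There are an optimal path $\rho$ and uniformly bounded functions $k_s,h_s$ such that $k_0=k$, $h_t=h$, $k_s+h_s=\logit\rho_s$, and
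\begin{equation}\label{rel}
(\rho_s,\rho_{s'})=\nabla\Lambda_{s'-s}(k_s,h_{s'})\,,\qquad0\le s<s'\le t .
\end{equation}
\end{lemma}

\begin{proof}
Start the process from the uniform law and tilt it by $\exp n^d\{\la k,\eta_0\ra+\la h,\eta_t\ra\}$. By Proposition~\ref{abs}, the tilted laws are tight and their limit points are carried by optimal paths. The tilted law at time $s$ is the product of a forward and a backward factor. By \eqref{sw}, a flip changes each factor by a bounded ratio. So all its one-site conditional probabilities lie in some interval $[\eps,1-\eps]$, and it lies stochastically between $\nu_\eps$ and $\nu_{1-\eps}$. Hence there is an optimal path with $\eps\le\rho_s\le1-\eps$ for all $s$.

Fix $0<s<t$ and let $l=\logit\rho_s$. Minimize the convex function
\[
h'\longmapsto\Lambda_s(k,h')+\Lambda_{t-s}(l-h',h)
\]
over the weakly compact set $\{\|h'\|_\infty\le L\}$. By \eqref{sw2}, for large $L$ its gradient is positive where $h'=L$ and negative where $h'=-L$. So the gradient vanishes at a minimizer:
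\[
\nabla_h\Lambda_s(k,h')=\nabla_k\Lambda_{t-s}(l-h',h)=:\sigma^*.
\]
Define
\begin{align*}
U_1(\sigma)&=\sup_\gamma\{\la k,\gamma\ra-\mc S(\gamma)-R_s(\gamma,\sigma)\}\,,\\
U_2(\sigma)&=\sup_{\sigma'}\{\la h,\sigma'\ra-\mc S(\sigma)-R_{t-s}(\sigma,\sigma')\}\,.
\end{align*}
Then $\sigma^*$ is the unique maximizer of $U_1+\la h',\cdot\ra$ and of $U_2+\la l-h',\cdot\ra$, hence of their sum. On the other hand, $\rho_s$ maximizes $U_1+U_2+\mc S$ by optimality. Since $\mc S$ lies above its tangent at $\rho_s$, the profile $\rho_s$ also maximizes $U_1+U_2+\la l,\cdot\ra$. Thus $\sigma^*=\rho_s$.

Consequently $\rho$ is optimal for $(k,h')$ on $[0,s]$, and for $(l-h',h)$ on $[s,t]$. By strict convexity, $h'$ is determined by $\rho_s=\nabla_h\Lambda_s(k,h')$. Set $h_s=h'$ and $k_s=l-h'$. Applying the same argument to the data $(k,h_{s'})$ on $[0,s']$ gives \eqref{rel}. The uniform bounds follow from \eqref{sw2}.
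\end{proof}

\begin{lemma}\label{reg}
The map $s\mapsto h_s$ is left-continuous in $L^2$ and belongs to $L^2(0,t;\mc F)$. Moreover $h_r\to h_0$ in $L^1$ along some sequence $r\downarrow0$.
\end{lemma}

\begin{proof}
By \eqref{sw2} and \eqref{rel}, $e^{\pm h_s}-1\le Q_{s'-s}(e^{\pm h_{s'}}-1)$. Letting $s\uparrow s'$ gives left-continuity. For either sign, $v_s=(e^{\pm h_s}-1)_+$ satisfies $v_s\le Q_\delta v_{s+\delta}$. Hence
\[
\la v_{s+\delta},(1-Q_\delta)v_{s+\delta}\ra\le\|v_{s+\delta}\|_2^2-\|v_s\|_2^2 .
\]
As in Lemma~\ref{energy}, we get $v\in L^2(0,t;\mc F)$, and so $h\in L^2(0,t;\mc F)$.

Let $\zeta_s=e^{h_s}-1$, and choose $r\downarrow0$ with $r\,\mc E(\zeta_r)\to0$. The two-sided bound gives $|\zeta_0-Q_r\zeta_r|\le Cr\,\Gamma_r\zeta_r$. Also $\|Q_r\zeta_r-\zeta_r\|_2^2\le r\,\mc E(\zeta_r)$. So $\zeta_r\to\zeta_0$ in $L^1$.
\end{proof}

\begin{proposition}[Hamilton's equations]\label{ham}
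For every bounded $\phi\in\mc F$, in the sense of distributions on $(0,t)$,
\[
\frac d{ds}\la\rho_s,\phi\ra=\p_H\mc H(\rho_s,h_s)[\phi]\,,\qquad
\frac d{ds}\la h_s,\phi\ra=-\p_\rho\mc H(\rho_s,h_s)[\phi]\,.
\]
\end{proposition}

\begin{proof}
Let $\chi_\delta$ be the divided difference of $p\mapsto e^p/(1+e^p)$ between $k_s+h_s$ and $k_s+h_{s+\delta}$. Subtracting $\nabla\Lambda_0$ in \eqref{rel} gives
\[
\rho_{s+\delta}-\rho_s=(\nabla_h-\nabla_k)G_\delta(k_s,h_{s+\delta})\,,\qquad
\chi_\delta\,(h_s-h_{s+\delta})=\nabla_kG_\delta(k_s,h_{s+\delta}).
\]
Test the first identity with $\phi$ and the second with $\phi/\chi_\delta$. Divide by $\delta$ and integrate against a smooth function of $s$ with compact support.

By Lemmas~\ref{energy} and~\ref{reg}, the data belong to $L^2(0,t;\mc F)$, and $h_{\cdot+\delta}\to h$ in that space. Along a subsequence the convergence holds in $\mc F$ for a.e.\ $s$. Proposition~\ref{short}(iii) gives convergence of the integrands for such $s$, and a uniformly integrable bound. Finally, the direction $(-\phi,\phi)$ in $(k,h)$ leaves $\rho$ fixed, while the direction $(\phi/\chi(\rho_s),0)$ changes $\rho$ by $\phi$.
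\end{proof}

\subsection{Identification of the rate function}

\begin{proposition}\label{verif}
The path $\rho$ of Lemma~\ref{fields} maximizes, among all paths $\sigma$, the functional
\begin{equation}\label{func}
\la k,\sigma_0\ra+\la h,\sigma_t\ra-\mc S(\sigma_0)-I_{[0,t]}(\sigma),
\end{equation}
and the maximum equals $\Lambda_t(k,h)$.
\end{proposition}

\begin{proof}
By \eqref{hb}, the first equation of Proposition~\ref{ham} holds in $L^2(0,t;\mc F')$. So, on any subinterval,
\begin{equation}\label{Jrho}
J_H(\rho)=\int\big\{\p_H\mc H(\rho_s,h_s)[H_s]-\mc H(\rho_s,H_s)\big\}ds .
\end{equation}
Let $L_s$ be the value of the integrand at $H_s=h_s$. By convexity in $H$, $I_{[0,t]}(\rho)\le\int_0^tL_s\,ds$.

Let $\sigma$ have finite rate, and let $0<\eps<r<t$. On $[r,t]$ we use the test function $H^\eps_s=\int h_{s-\eps v}\,\iota(v)dv$, where $\iota$ is a smooth probability density with compact support in $(0,1)$. As $\eps\to0$, $H^\eps\to h$ in $L^2(r,t;\mc F)$, and in $L^2(\Omega)$ at every time.

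By the second Hamilton equation and Fubini's theorem,
\[
-\int_r^t\la\p_sH^\eps_s,\sigma_s-\rho_s\ra\,ds=\int_0^t\p_\rho\mc H(\rho_s,h_s)[\phi^\eps_s]\,ds .
\]
Here $\phi^\eps$ is a mollification in time of $(\sigma-\rho)1_{[r,t]}$. It is uniformly bounded and converges in $L^2(0,t;\mc F)$. Therefore $J_{H^\eps}(\sigma)-J_{H^\eps}(\rho)$, computed on $[r,t]$, converges to
\[
\la h_s,\sigma_s-\rho_s\ra\Big|_{s=r}^{s=t}+\int_r^t\big\{\mc H(\rho_s,h_s)+\p_\rho\mc H(\rho_s,h_s)[\sigma_s-\rho_s]-\mc H(\sigma_s,h_s)\big\}ds .
\]
The integrand is non-negative, by concavity. Also $J_{H^\eps}(\rho)\to\int_r^tL_s\,ds$, by \eqref{Jrho}.

The functional $I$ is non-negative and superadditive over adjacent time intervals. Indeed, test functions can be glued by interpolating over a short time, and the error vanishes by weak continuity of the path. In particular $I_{[0,t]}\ge I_{[r,t]}$. Letting $r\downarrow0$ as in Lemma~\ref{reg}, we get
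\[
I_{[0,t]}(\sigma)\ge I_{[0,t]}(\rho)+\la h,\sigma_t-\rho_t\ra-\la h_0,\sigma_0-\rho_0\ra .
\]
Since $\mc S(\sigma_0)\ge\mc S(\rho_0)+\la k+h_0,\sigma_0-\rho_0\ra$, the path $\rho$ maximizes \eqref{func}.

Let $\tilde\Lambda(k,h)$ be the maximum. It is convex and Lipschitz. We have just shown that $(\rho_0,\rho_t)=\nabla\Lambda_t(k,h)$ is a subgradient of $\tilde\Lambda$ at every point. Hence $\tilde\Lambda-\Lambda_t$ is constant along lines. At $k=h=0$ we have $h_s=0$, $L_s=0$ and $\rho_0=\frac12$, so both functions equal $\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{verif} and \eqref{leg}, $R_t(\sigma_0,\sigma_t)\le I_{[0,t]}(\sigma)$ for every $t$ and every path $\sigma$. Superadditivity gives $I^*\le I$. By Section~\ref{s5}, $I^*=I$, and Proposition~\ref{abs} concludes the proof.
\end{proof}

\section{Stationary state and non-universality}\label{s7}

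\begin{proof}[Proof of Theorem~\ref{stat}]
The space $\mc F$ is compactly embedded in $L^2$, and by hypothesis $\mc E(v)=0$ forces $v=0$. Thus $\la1,Q_t1\ra\to0$ as $t\to\infty$. Also $\kappa_n\not\equiv0$ for large $n$, so the stationary measure is unique. By \eqref{sw}, for all configurations $\eta$ and $\eta'$,
\[
|W^n_t(\eta,h)-W^n_t(\eta',h)|\le C\la1,Q^n_t1\ra .
\]
The stationary pressure lies between the extreme values of $W^n_t(\cdot,h)$. It therefore converges, as $n\to\infty$, to $W_\infty(h)=\lim_{t\to\infty}W_t(\bar\rho,h)$.

By Hurwitz's theorem, Lemma~\ref{zero}(ii) holds for the stationary generating polynomial. As in Proposition~\ref{abs}, we obtain a large deviations principle whose rate is the Legendre transform of $W_\infty$.

The constant path $\bar\rho$ has zero rate, so $R_t(\bar\rho,\cdot)$ is non-increasing in $t$. By the contraction principle its limit is $V$. Hence $V$ is convex, and its Legendre transform is $\lim_tW_t(\bar\rho,\cdot)=W_\infty$. The Fenchel--Moreau theorem concludes the proof.
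\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
a) Let two sequences with the same $\alpha$, $\Dir$ and $\mu$ have the same rate functions, with kernels $\kt$ and $\kt'$. They have the same $R_t$ and $\Lambda_t$. So we may use the same $\rho_s$, $k_s$ and $h_s$ for both, and Proposition~\ref{ham} holds with either kernel. Since $\mc F$ is dense in $L^2(\mu)$, the second Hamilton equation gives
\begin{equation}\label{stj}
\int\frac{\kt(u,d\tau)}{1+\tau\omega}=\int\frac{\kt'(u,d\tau)}{1+\tau\omega}\qquad\text{at }\omega=\omega(u,\rho_s(u),h_s(u)),
\end{equation}
for a.e.\ $s$ and for $\mu$-a.e.\ $u$ such that $h_s(u)\ne0$.

Take for $k$ and $h\ne0$ rational constants. By \eqref{sw} and \eqref{rel}, $|k_s-k|+|h_s-h|\le C(1-Q_t1)$. For a.e.\ $s$ this is an inequality between functions of $H^1$, so it holds q.e. By Lemma~\ref{aux}, its right side tends to zero $\mu$-a.e.\ as $t\downarrow0$. Thus, for $\mu$-a.e.\ $u$, \eqref{stj} holds for a set of values of $\omega$ which is dense in an interval. Both sides are analytic in $\omega$, and they determine the moments. So $\kt(u,\cdot)=\kt'(u,\cdot)$.

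b) We have $\la1,(1-Q^n_t)1\ra\le t\,\mc E_n(1)\to tM$. So $1\in\mc F$, the set $\Dir$ has zero capacity, and $\mu(\Omega)\le M$. By Lemma~\ref{trans} at time $\delta$, $\sum_y\int\tau\,m_y(d\tau)=\bb EK-\Var K$. By \eqref{young}, as $n\to\infty$ and then $\delta\to0$,
\begin{equation}\label{mom}
\frac{\bb EK}{\delta n^d}\to\mu(\Omega)\,,\qquad\frac{\bb EK-\Var K}{\delta n^d}\to\bar\tau .
\end{equation}

Let $\beta_s$ be the process with reservoir density zero started from the full configuration. Then $\bb E\beta_s=p_s:=Q^n_s1$ and $K=n^d-\sum_x\beta_\delta(x)$. The martingale $\sum_x\beta_s(x)p_{\delta-s}(x)$ gives
\[
\Var K=n^2\int_0^\delta\Big\{\sum_{\{x,y\}}\big(p_{\delta-s}(x)-p_{\delta-s}(y)\big)^2\,\bb E\big(\beta_s(x)-\beta_s(y)\big)^2+\sum_x\kappa_np_{\delta-s}^2p_s\Big\}ds .
\]
Recall from \eqref{EK} that $\bb EK=n^2\int_0^\delta\sum_x\kappa_np_s\,ds$. Drop the first sum and use $p^2p'\ge2p+p'-2$, valid on $[0,1]^2$. By \eqref{mom}, $\mu(\Omega)-\bar\tau\ge3\mu(\Omega)-2M$. This is the upper bound.

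For the lower bound, use $\bb E(\beta_s(x)-\beta_s(y))^2\le1$ and $n^d\int_0^\delta\mc E_n(p_s)ds\le\bb EK$. We get
\[
\bb EK-\Var K\ge n^2\int_0^\delta\sum_x\kappa_np_{\delta-s}^2(1-p_s)\,ds .
\]
At a site with $\kappa_n\ge1$, killing before the first jump shows that $1-p_s\ge(1-e^{-n^2s})/(2d+1)$. The exponential is negligible as $n\to\infty$. By the Cauchy--Schwarz inequality,
\[
n^2\int_0^\delta\sum_x\kappa_np_s^2\,ds\ge\frac{(\bb EK)^2}{\delta n^2\sum_x\kappa_n}\,.
\]
We conclude by \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ex}]
We use the notation of Appendix~\ref{app}. Thus $w_n=(1-A_n)^{-1}1\to w$, the measure $\nu$ is the limit of $n^{2-d}\sum_x\kappa_nw_n\delta_{x/n}$, $\Dir=\{w=0\}$ and $\mu=\nu/w$. The energy $\mc E_n(w_n)=\la w_n,1-w_n\ra$ is bounded.

a) The function $w_n$ depends only on $x_1$, so it converges uniformly. The measure $\nu$ is carried by the faces, and $w-w''=1$ between them. If $\theta<1$, the energy bound forces $w=0$ on the faces. If $\theta>1$, then $\nu=0$ and $w=1$. If $\theta=1$, then $\nu=cw\varsigma$, and $w>0$ because $\Dir$ has zero capacity. Hence $\mu=c\varsigma$ and $\mu(\Omega)=M$, so $\kt=\delta_0$ by Theorem~\ref{kernel}. In each case the rate function does not depend on the subsequence.

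b) Each face carries $n^{d-2}$ contacts, so $M=2$. By symmetry, $w_n$ is $\ell$-periodic in the directions parallel to the faces and takes the same value at all contacts. Hence $\mu=c\varsigma$ for some $c\ge0$.

Suppose that $c=0$. Then $w=1$ and $\mc E_n(w_n)\to0$. So the average of $w_n$ over the layer $\{x_1\le\ell\}$ tends to one. This layer consists of $n^{d-2}$ cubes of side $\ell$, each containing a contact. Since $d\ge3$, effective resistances within a cube are bounded. The square of the average of $w_n$ over a cube is therefore at most $C\{\sum(w_n(x)-w_n(y))^2+\sum\kappa_nw_n^2\}$, with sums restricted to that cube. Summing over the cubes, the square of the average over the layer is at most $C\mc E_n(w_n)$. This is a contradiction. Thus $c>0$, and Theorem~\ref{kernel} gives $\bar\tau>0$.

The last assertion follows from part a) of Theorem~\ref{kernel}.
\end{proof}

\appendix
\section{Auxiliary results}\label{app}

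We adapt to the lattice the argument of Dal Maso and Garroni \cite{DG}.

\begin{proof}[Proof of Proposition~\ref{one}]
A sequence which is bounded in $L^2$ and has bounded $\mc D_n$ is relatively compact in $L^2$. Its limit points lie in $H^1$, and its discrete gradients converge weakly along convergent subsequences. We have $\mc D_n(Q^n_tg)\le\|g\|_2^2/t$ and $\|A_nQ^n_t\|\le1/t$. So, along a subsequence, $Q^n_t$ converges strongly for every $t>0$ to a symmetric sub-Markov semigroup $Q_t\le P_t$. By \eqref{A} it is strongly continuous. Let $A$ be its generator.

Let $g_n\ge0$ be uniformly bounded with $g_n\to g$ in $L^2$. Then $v_n=(1-A_n)^{-1}g_n$ converges to $v=(1-A)^{-1}g\in H^1$. By the equation for $v_n$, the measures $n^{2-d}\sum_x\kappa_nv_n\delta_{x/n}$ converge weakly to a finite positive measure $\nu^g$ satisfying
\begin{equation}\label{nu}
\int\phi\,d\nu^g=\la g-v,\phi\ra-\mc D(v,\phi)
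\end{equation}
for smooth $\phi$. So $\nu^g$ belongs to the dual of $H^1$. It therefore charges no set of zero capacity, and \eqref{nu} holds for all $\phi\in H^1$ \cite[Section 2.2]{FOT}. For $g_n=1$ we write $w_n$, $w$ and $\nu$. Set
\[
\Dir=\{w=0\}\,,\qquad\mu=\nu/w\ \text{ on }\Omega\setminus\Dir .
\]
Since $Q_t1\to1$ in $L^2$, the set $\Dir$ is Lebesgue-null.

For smooth $\phi$, test the equation for $v_n$ with $w_n\phi$ and that for $w_n$ with $v_n\phi$, and subtract. The terms containing $\kappa_n$ cancel, and so do the products of the gradients of $v_n$ and $w_n$. The remaining terms pass to the limit. By \eqref{nu} they give $w\,\nu^g=v\,\nu$. Thus $\nu^g=v\mu$ on $\Omega\setminus\Dir$.

Since $0\le v\le Cw$, we have $v\in\mc F$. For $\phi\in\mc F$, \eqref{nu} becomes $\mc E(v,\phi)+\la v,\phi\ra=\la g,\phi\ra$. The form $(\mc E,\mc F)$ is closed, because convergence in $H^1$ implies convergence q.e.\ along a subsequence. We have shown that its resolvent is $(1-A)^{-1}$.
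\end{proof}

\begin{lemma}\label{aux}
Let $q^n_\delta=\delta^{-1}\int_0^\delta Q^n_s1\,ds$. The measures $n^{2-d}\sum_x\kappa_nq^n_\delta\,\delta_{x/n}$ converge to a measure which belongs to the dual of $H^1$ and equals $q_\delta\mu$ on $\Omega\setminus\Dir$. Moreover $Q_t1\uparrow1$ $\mu$-a.e.\ as $t\downarrow0$, and $\mc F$ is dense in $L^2(\mu)$.
\end{lemma}

\begin{proof}
For the first claim take $g_n=q^n_\delta+(1-Q^n_\delta1)/\delta$ in the previous proof, so that $v_n=q^n_\delta$. For the second let $v=\min(1,jw)\in\mc F$. Then $Q_t1\ge Q_tv$, and $Q_tv\to v$ in $\mc F$, hence in $L^2(\mu)$. Now let $j\to\infty$. For the third, note that $w\phi\in\mc F$ for every smooth $\phi$, and that $w^2\mu$ is a finite measure.
\end{proof}

\end{document}
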